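\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Hp}{\mathbb H}
\newcommand{\de}{\partial}
\newcommand{\Cu}{\mathcal C}
\def\v{\varphi}
\def\Re{{\sf Re}\,}
\def\Im{{\sf Im}\,}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Boundary fixed points and spectra of generators]{Boundary fixed points and the spectrum of the generator of a semigroup of analytic functions in the unit disc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the spectrum, the essential spectrum and the Fredholm index of the operator $f\mapsto Gf'$ on $H^p$, $1\le p<\infty$, where $G$ is the infinitesimal generator of an arbitrary continuous semigroup of holomorphic self-maps of the unit disc. No boundary regularity is assumed. The index counts boundary regular fixed points, which are the atoms of an Aleksandrov-Clark measure attached to $G$. For parabolic semigroups the essential spectrum consists of vertical lines, two sectors and a half-plane.
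\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to compute the spectrum of the generator of every semigroup of composition operators on the Hardy spaces of the unit disc $\D$. The answer is expressed through the boundary fixed points of the semigroup and the behaviour of its vector field at the Denjoy-Wolff point.

We first recall the notions needed for the statements (see \cite{Book} for semigroups and \cite{Sis} for the associated operators). Let $(\v_t)$ be a non-trivial continuous semigroup of holomorphic self-maps of $\D$, with infinitesimal generator $G$, and fix $1\le p<\infty$. Berkson and Porta \cite{BP} proved that
\[
G(z)=(\bar\tau z-1)(z-\tau)P(z),\qquad \Re P\ge0,
\]
for some $\tau\in\overline\D$. They also proved that the operators $T_tf=f\circ\v_t$ form a strongly continuous semigroup on $H^p$, with generator
\[
\Gamma f=Gf',\qquad D(\Gamma)=\{f\in H^p: Gf'\in H^p\}.
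\]
The semigroup is {\sl elliptic} if $\tau\in\D$, and then we put $c=-G'(\tau)$. Otherwise $\v_t'(\tau)=e^{-\alpha t}$, and the semigroup is {\sl hyperbolic} if $\alpha>0$ and {\sl parabolic} if $\alpha=0$.

By \cite{CDP}, a point $\xi\in\de\D\setminus\{\tau\}$ is a boundary regular fixed point if and only if $G(z)/(z-\xi)$ has a finite angular limit $b$ at $\xi$. In that case $b>0$ and $\v_t'(\xi)=e^{bt}$. We call these points {\sl repelling}, list them as $\xi_j$, and denote the corresponding limits by $b_j$. Bracci, Contreras and D\'{\i}az-Madrigal \cite{BCD} obtained the Berkson-Porta formula for $\tau\in\de\D$, and its analogue at a repelling point, by differentiating the Aleksandrov-Clark measures of $\v_t$ in $t$. At $\tau$ this produces the Herglotz measure of $P$. The measure that governs the spectrum is the Herglotz measure of $1/P$, that is, the Aleksandrov-Clark measure of $(P-1)/(P+1)$ at $-1$. Its atoms other than $\tau$ are the points $\xi_j$.

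The problem of reading the spectrum of $\Gamma$ from the semigroup goes back to \cite{BP} and to the work of Siskakis; see \cite{Sis}. The eigenvalues were described by Betsakos \cite{Bet} for hyperbolic semigroups, and studied further in \cite{KTZ}. Gao and Zhou \cite{GZ} computed spectra of generators of hyperbolic semigroups, also with weights, assuming analyticity at the self-contact points. The elliptic case is closely related to the spectral theory of generalized Ces\`aro operators \cite{APel, APer}. For parabolic semigroups we know of no general description. Results on single composition operators, such as \cite{Cow, Bou}, restrict the spectrum of $\Gamma$ only through the inclusion $e^{t\sigma(\Gamma)}\subset\sigma(T_t)$.

We write $\sigma_e(\Gamma)$ for the set of $\lambda$ such that $\lambda-\Gamma$ is not Fredholm, and we put
\[
\mathcal L=\bigcup_j\{\Re\lambda=-b_j/p\},\qquad n_0(\lambda)=\#\{j: b_j<-p\,\Re\lambda\}.
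\]
In the first theorem the $b_j$ are in increasing order, and $b_j=+\infty$ if there are fewer than $j$ repelling points.

\begin{theorem}\label{A}
{\rm a)} If $(\v_t)$ is elliptic, then $\sigma_e(\Gamma)=\mathcal L$, the index of $\lambda-\Gamma$ is $-n_0(\lambda)$ for $\lambda\notin\mathcal L$, and
\[
\sigma(\Gamma)=\{-kc:k=0,1,2,\dots\}\cup\{\Re\lambda\le-b_1/p\}.
\]
{\rm b)} If $(\v_t)$ is hyperbolic, then $\sigma_e(\Gamma)=\mathcal L\cup\{\Re\lambda=\alpha/p\}$, the index is $1-n_0(\lambda)$ for $\lambda\notin\mathcal L$ with $\Re\lambda<\alpha/p$, and
\[
\sigma(\Gamma)=\{-b_1/p\le\Re\lambda\le\alpha/p\}\cup\{\Re\lambda\le-b_2/p\}.
\]
\end{theorem}

The parabolic case needs further invariants. Transfer the semigroup to the upper half-plane $\Hp$ so that $\tau=\infty$, keeping the letter $G$. Then $\Im G\ge0$ and $G(iy)/y\to0$ as $y\to\infty$. Let $\Theta^+$ (respectively $\Theta^-$) be the set of limits of $\arg G(z_n)\in[0,\pi]$ along sequences with
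\[
|G(z_n)|/\Im z_n\to0\quad\text{and}\quad \arg z_n\to0\quad(\text{respectively }\arg z_n\to\pi).
\]
These sets are non-empty closed intervals (Lemma \ref{theta}). They define two sectors
\[
\Lambda^\pm=\{ite^{i\theta}: t\ge0,\ \theta\in\Theta^\pm\}.
\]
Next, call $b>0$ an {\sl asymptotic repelling value} if there are real $x_n$ with $|x_n|\to\infty$, and $y_n>0$, such that
\begin{equation}\label{asym}
G(x_n+y_n\zeta)/y_n\to b\zeta\quad\text{locally uniformly in }\Hp.
\end{equation}
Geometrically, the Koenigs domain then has longer and longer channels of width close to $\pi/b$. Let $b_*\in[0,+\infty]$ be the infimum of these values. Finally, for $\lambda=i|\lambda|e^{i\theta}$ with $0<\theta<\pi$, put
\[
n(\lambda)=n_0(\lambda)+\mathbf 1_{\{\theta<\min\Theta^+\}}+\mathbf 1_{\{\theta>\max\Theta^-\}}.
\]
Our main result is the following.

\begin{theorem}\label{B}
If $(\v_t)$ is parabolic, then
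\[
\sigma_e(\Gamma)=\Lambda^+\cup\Lambda^-\cup\mathcal L\cup\{\Re\lambda\le-b_*/p\}.
\]
Let $\lambda\notin\sigma_e(\Gamma)$. If $\Re\lambda\ge0$, then $\lambda\notin\sigma(\Gamma)$. If $\Re\lambda<0$, then the kernel of $\lambda-\Gamma$ has dimension $\max(1-n(\lambda),0)$ and its range has codimension $\max(n(\lambda)-1,0)$. Hence
\[
\sigma(\Gamma)=\sigma_e(\Gamma)\cup\{\lambda:\Re\lambda<0,\ n(\lambda)\neq1\}.
\]
\end{theorem}

The two theorems cover all semigroups. The new content lies in Theorem \ref{B} and in the absence of regularity assumptions in Theorem \ref{A}\,b). Part a) is included because the same proof gives it. Solving the resolvent equation by integrating from a fixed point is a familiar device, used for instance in \cite{GZ}. Deriving an exponential dichotomy from the Fredholm property, as we do in Section 4, is an idea from the theory of differential equations \cite{Pal}.

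The paper is organized as follows. In Section 2 we solve the resolvent equation near a boundary point and prove Theorem \ref{A}. Section 3 contains the index formula for parabolic semigroups. In Section 4 we identify their essential spectrum and finish the proof of Theorem \ref{B}. The last section contains examples and consequences.

\section{The resolvent equation near a boundary point}

Fix $\lambda\in\C$. Let $h$ be a primitive of $1/G$ (a local branch in the elliptic case) and let $E=e^{\lambda h}$. The equation $\lambda f-Gf'=g$ is equivalent to
\begin{equation}\label{res}
d(f/E)=-(g/E)\,dh .
\end{equation}
Thus $g\in H^p$ is in the range of $\lambda-\Gamma$ if and only if \eqref{res} has a solution in $H^p$. Two solutions differ by a multiple of $E$. If $z$ and $z'$ are joined by a path on which $\int|dh|$ is bounded, then
\begin{equation}\label{trans}
|f(z')|\lesssim|f(z)|+\sup_{\rm path}|g| .
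\end{equation}
We denote by $g^*$ a non-tangential maximal function of large fixed aperture, truncated when we work locally. We use freely the maximal theorem and Carleson's embedding theorem \cite{Gar}, as well as the stability of the index \cite{Kato}.

In the non-elliptic case, in $\Hp$ with $\tau=\infty$, we have $\Im h'\le0$. Therefore
\begin{equation}\label{nev}
-h'(z)=a_1z+a_0+\int_\R\Big(\frac1{t-z}-\frac t{1+t^2}\Big)d\nu(t),
\end{equation}
with $a_1\ge0$, $a_0\in\R$ and $\nu\ge0$. Since $iyh'(x+iy)\to\nu(\{x\})$ as $y\to0$, the atoms of $\nu$ are the repelling points and their masses are $1/b_j$. In the hyperbolic case $h'(z)=\int d\nu(t)/(z-t)$ and $\nu(\R)=1/\alpha$. In the elliptic case, in $\D$ with $\tau=0$, the Herglotz formula for $1/P$ gives
\[
h'(z)=-\frac1{cz}+\int_{\de\D}\frac{d\nu(\zeta)}{z-\zeta},
\]
with $\nu$ finite and positive.

Let $\xi\in\de\D$ be any point other than a parabolic Denjoy-Wolff point. Take a M\"obius coordinate in which $\D$ becomes $\Hp$ and $\xi$ becomes $0$. The formulas above show that, near $0$,
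\begin{equation}\label{loc}
h'(z)=\frac az+\int_{-1}^1\frac{d\nu_1(t)}{z-t}+O(1),
\end{equation}
where $\nu_1$ is finite and positive, with no atom at $0$. Here $a=1/b_j$ if $\xi=\xi_j$, $a=-1/\alpha$ if $\xi=\tau$, and $a=0$ otherwise.

We say that $f$ is {\sl of class $H^p$ near} $\xi$ if $\sup_{0<y<\delta}|f(x+iy)|$ belongs to $L^p(-\delta,\delta)$ for some $\delta>0$. Equivalently, $|f|^p$ has a harmonic majorant near $\xi$. A function holomorphic in $\D$ belongs to $H^p$ if and only if this holds at every boundary point.

\begin{proposition}\label{local}
Let $g\in H^p$, let $\xi$ be as above, and put $\gamma=-pa\,\Re\lambda$.
\begin{itemize}
\item[a)] If $\gamma<1$, every solution of \eqref{res} is of class $H^p$ near $\xi$.
\item[b)] If $\gamma>1$, exactly one solution is, namely the one for which $f/E\to0$ at $0$ along the imaginary axis. The integral of $(g/E)\,dh$ along this axis converges absolutely at $0$ and is continuous in $g\in H^p$.
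\end{itemize}
\end{proposition}

In case b) we call $\xi$ a {\sl source} for $\lambda$. The proof rests on the following estimate.

\begin{lemma}\label{box}
Let $I=[x_0-l,x_0+l]$, let $2I$ be the concentric interval of double length, and let $Q=I\times(0,l]$. Suppose that on $Q$
\[
h'(z)=\int_{2I}\frac{d\nu(t)}{z-t}+k(z),\qquad |k|\le A/l,
\]
where $\nu\ge0$, $\nu(2I)\le m$ and $pm|\Re\lambda|<1$. Then every solution of \eqref{res} satisfies
\[
\int_I\sup_{0<y\le l}|f(x+iy)|^p\,dx\le C\Big(l\,|f(x_0+il)|^p+\int_I(g^*)^p\,dx\Big),
\]
where $C$ depends only on $p,\lambda,A,m$.
\end{lemma}

\begin{proof}
Put
\[
\Phi(x,y)=\frac yl+\int_{2I}\operatorname{arsinh}\frac y{|x-t|}\,d\nu(t).
\]
Then $|h'|\lesssim\de_y\Phi$ on $Q$. For $0<y<y'\le l$, the difference $h(x+iy')-h(x+iy)$ has bounded imaginary part. Up to a bounded term, its real part is
\[
\int_{2I}\log\frac{|x+iy'-t|}{|x+iy-t|}\,d\nu(t),
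\]
which lies between $0$ and $\Phi(x,y')$. Hence $|E(x+iy)/E(x+iy')|\lesssim e^{|\Re\lambda|\Phi(x,y')}$.

Choose $\beta'>p|\Re\lambda|$ with $\beta'm<1$. Integrate \eqref{res} vertically and apply H\"older's inequality with respect to $\de_y\Phi\,dy$. For almost every $x$ this gives
\[
\sup_{0<y\le l}|f(x+iy)|^p\lesssim e^{\beta'\Phi(x,l)}|f(x+il)|^p+\int_0^l|g(x+iy)|^pe^{\beta'\Phi}\de_y\Phi\,dy .
\]
By Jensen's inequality, for every interval $J\subset I$,
\[
\int_Je^{\beta'\Phi(x,|J|)}dx\lesssim\sup_t\int_J\Big(1+\frac{2|J|}{|x-t|}\Big)^{\beta'm}dx\lesssim|J| .
\]
Integrating first in $y$, we see that $e^{\beta'\Phi}\de_y\Phi\,dx\,dy$ is a Carleson measure on $Q$. So the second term contributes at most $C\int_I(g^*)^p$. For the first term, use the same bound with $J=I$, together with $|f(x+il)|\lesssim|f(x_0+il)|+\inf_Ig^*$, which follows from \eqref{trans}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{local}]
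By \eqref{loc}, $iyh'(iy)\to a$ as $y\to0$. So the function $w(y)=y^{1/p}|E(iy)|$ satisfies $d\log w/d\log y\to(1-\gamma)/p$. Consequently there are $\eta,\delta>0$ such that
\[
w(y)/w(t)\le e^{-\eta|\log(y/t)|}
\]
for $0<y<t\le\delta$ in case a), and for $0<t<y\le\delta$ in case b).

The function $t^{1/p}|g(it)|$ is bounded and belongs to $L^p((0,\delta),dt/t)$. In case b) this gives the assertion about the integral. Integrate \eqref{res} along the imaginary axis, from $i\delta$ in case a) and from $0$ in case b). Young's inequality gives $\int_0^\delta|f(iy)|^pdy<\infty$. By \eqref{trans}, $\sum_l l\,|f(il)|^p<\infty$, where $l$ runs over small dyadic numbers.

For $I=\pm[2l,4l]$ we have $\nu_1(2I)\to0$ as $l\to0$, so Lemma \ref{box} applies with constants independent of $l$. For $x\in I$ and $y\ge l$, the inequality \eqref{trans} gives
\[
|f(x+iy)|\lesssim\max_{l'\ge l}|f(il')|+g^*(x),
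\]
with $l'$ dyadic. Summing over $l$, we find that $f$ is of class $H^p$ near $0$. In case b) no other solution is, because $w(y)\to\infty$.
\end{proof}

\begin{corollary}\label{indep}
Let $(\v_t)$ be non-elliptic, and let $\ell_j(g)$ be the integral of $(g/E)\,dh$ along the radius of $\D$ ending at the $j$-th source. Any finitely many of the $\ell_j$ are linearly independent. In the elliptic case, with $\tau=0$, the same holds on $z^NH^p$ if $N+\Re(\lambda/c)>0$.
\end{corollary}

\begin{proof}
Suppose that $\sum c_j\ell_j=0$. Test this on $z^N/(z-w)$ with $|w|>1$, taking $N=0$ in the non-elliptic case. We obtain a finite measure on a union of radii whose Cauchy transform vanishes outside $\overline\D$. The complement of these radii is connected, so the transform vanishes there. Its jump across the $j$-th radius is $\pm2\pi i\,c_jz^Nh'/E$. Hence $c_j=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
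Since $\nu$ is finite, each $\lambda$ has finitely many sources.

b) Let $\lambda$ lie on none of the lines in the statement, and let $n$ be the number of its sources. Then $n=1$ if $\Re\lambda>\alpha/p$, and $n=n_0(\lambda)$ otherwise. The solutions of \eqref{res} are
\[
f=E\Big(C-\int_0^z(g/E)\,dh\Big),\qquad C\in\C .
\]
By Proposition \ref{local}, $f\in H^p$ if and only if $C=\ell_j(g)$ for every source. If $n=0$, then $\lambda-\Gamma$ is onto and its kernel is spanned by $E$. If $n\ge1$, it is injective and, by Corollary \ref{indep}, its range has codimension $n-1$. The index jumps across each line, so the lines belong to $\sigma_e(\Gamma)$.

a) Assume $\tau=0$ and $\lambda\notin\mathcal L$. The origin is a regular singular point of the equation, and $(\lambda-G\frac d{dz})z^k=(\lambda+kc)z^k+\cdots$. For $g\in z^NH^p$, with $N$ large, a holomorphic solution is $-E\int_0^z(g/E)\,dh$.

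If $\lambda\ne-kc$ for all $k$, every $g$ has exactly one holomorphic solution. Its membership in $H^p$ imposes one linear condition at each source, and these conditions are independent by Corollary \ref{indep}. So $\lambda-\Gamma$ is injective and its range has codimension $n_0(\lambda)$.

If $\lambda=-kc$, the operator is not onto, since it is not onto on Taylor polynomials of degree $k$. Its range still has finite codimension, and its kernel has dimension at most one. So it is Fredholm, with index $-n_0(\lambda)$ by stability. As before, the index jumps across the lines of $\mathcal L$.
\end{proof}

\section{Parabolic semigroups and the index formula}

From now on $(\v_t)$ is parabolic and acts on $\Hp$, with $\tau=\infty$. We write $z=x+iy$ and use the hyperbolic metric $|dz|/y$. We identify $H^p$ with the space of those $f$ for which $\tilde f=(z+i)^{-2/p}f$ belongs to the usual Hardy space of $\Hp$. Put
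\[
\omega(z)=\big(|z+i|^2/y\big)^{1/p},\qquad r(z)=y|h'(z)|=y/|G(z)|,\qquad\beta=-p\,\Re\lambda .
\]
Then $|f|+y|f'|\lesssim\|f\|\,\omega$, and $\log\omega$ is $3$-Lipschitz for the hyperbolic metric. The reflection $z\mapsto-\bar z$ interchanges the two ends of $\R$ and replaces $\lambda$ by $\bar\lambda$, so we may often treat one end only.

We begin with properties of $r$ that use only $\Im h'\le0$. The Schwarz-Pick lemma gives
\begin{equation}\label{SP}
|h''|\le|\Im h'|/y\le|h'|/y .
\end{equation}
Hence $\log r$ is $2$-Lipschitz, and $r(x+iy)$ is non-decreasing in $y$, with limit $\nu(\{x\})$ at $y=0$. It follows that, for $0<\varepsilon\le1$ and $c_\varepsilon=e^{-2/\varepsilon}$,
\begin{equation}\label{wedge}
r(x+iy)\ge c_\varepsilon\,r(x'+iy')\quad\text{if }\ y\ge y'+\varepsilon|x-x'| .
\end{equation}
The hyperbolic speed of the orbits is $1/r$, so $r$ does not decrease along forward orbits. Taking imaginary parts in \eqref{nev}, we get
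\begin{equation}\label{mass}
\nu([x-\kappa y,x+\kappa y])\le(1+\kappa^2)\,r(x+iy),\qquad\kappa>0 .
\end{equation}
For $I$ and $Q$ as in Lemma \ref{box}, and $z_0=x_0+il$, we have
\begin{equation}\label{split}
h'(z)=\int_{2I}\frac{d\nu(t)}{z-t}+k(z),\qquad \nu(2I)\le5r(z_0),\qquad|k|\lesssim\frac{r(z_0)}l\ \text{ on }Q .
\end{equation}
Indeed, $|k(z_0)|\le6r(z_0)/l$. Moreover $|t-z_0|\lesssim|t-z|$ for $t\notin2I$ and $z\in Q$, so \eqref{nev} gives $|k(z)-k(z_0)|\lesssim|\Im k(z_0)|$.

Parabolicity means that $r\to\infty$ as $z\to\infty$ non-tangentially. For $M>0$ and $0<\varepsilon\le1$ define
\[
Y(x)=\inf\{y'+\varepsilon|x-x'|:\ r(x'+iy')\ge M\}.
\]
This function is $\varepsilon$-Lipschitz and is $o(|x|)$ at infinity. It can vanish only at atoms of mass at least $M$. Let $\Cu$ be its graph. By construction and by \eqref{wedge},
\begin{equation}\label{curve}
r\le M\ \text{ on and below }\Cu,\qquad r\ge c_\varepsilon M\ \text{ on and above }\Cu .
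\end{equation}
Where $Y>0$ we parametrize $\Cu$ by $s$, with $ds=dx/Y(x)$, and we put
\[
u=\log(|E|/\omega)=\Re(\lambda h)-\log\omega .
\]
By the maximal theorem,
\begin{equation}\label{trace}
\int_\Cu(|f|/\omega)^p\,ds=\int_\R|\tilde f(x+iY(x))|^p\,dx\lesssim\|f\|^p,\qquad f\in H^p .
\end{equation}

\begin{proposition}\label{index}
Suppose that $0<\beta<b_*$ and $\lambda\notin\Lambda^+\cup\Lambda^-\cup\mathcal L$. Then $n(\lambda)$ is finite, the kernel of $\lambda-\Gamma$ has dimension $\max(1-n(\lambda),0)$, and its range has codimension $\max(n(\lambda)-1,0)$.
\end{proposition}

For the proof we need three lemmas.

\begin{lemma}\label{theta}
The sets $\Theta^\pm$ are non-empty closed intervals. If the masses of the atoms of $\nu$ are unbounded, one of these sets is $[0,\pi]$. If the masses are bounded and $m>1/b_*$, only finitely many of them are at least $m$.
\end{lemma}

\begin{proof}
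Diagonal arguments show that $\Theta^+$ is closed and non-empty. Take two points in $\{y<\varepsilon x,\ r\ge M\}$. Follow from each of them the ray of slope $\varepsilon$, and join the two rays by a vertical segment. By \eqref{wedge}, this path lies in $\{y<\varepsilon x,\ r\ge c_\varepsilon M\}$. If $\varepsilon$ is small and then $M$ is large, $\arg G$ is as close to $\Theta^+$ as we wish on this set. Hence $\Theta^+$ is connected.

At an atom $x$ of mass $m'$ we have $G(x+y\zeta)/y\to\zeta/m'$ as $y\to0$. Consider a sequence of distinct atoms, tending to infinity. If their masses tend to infinity, a diagonal choice realizes every angle in $(0,\pi)$. If their masses tend to $m'\in(0,\infty)$, it shows that $1/m'$ is an asymptotic repelling value.
\end{proof}

\begin{lemma}\label{channel}
Let $m>1/b_*$ and $M'>0$. There is $T>1$ such that, for $|x|$ large, $r(x+iy)\ge m$ implies $r(x+iTy)>M'$.
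\end{lemma}

\begin{proof}
Otherwise there are $|x_n|\to\infty$ and $y_n'$ with $m\le r(x_n+iy)\le M'$ for $y_n'\le y\le ny_n'$. By monotonicity we can find $y_n$ and $T_n\to\infty$ such that, in this range, $r(x_n+iy)$ oscillates by $o(1)$ on $[y_n/T_n,T_ny_n]$. A subsequence of $y_nh'(x_n+y_n\zeta)$ converges to a function $H$ with $\Im H\le0$ and $y|H(iy)|\equiv m'\ge m$. Equality then holds throughout \eqref{SP} for $H$ on the imaginary axis. So $H(iy)$ is purely imaginary and $H(\zeta)=m'/\zeta$. Thus $1/m'<b_*$ is an asymptotic repelling value, a contradiction.
\end{proof}

Let $\mathcal R$ be the space of rational functions that have all their poles in the open lower half-plane and are $O(|z|^{-4})$ at infinity. The next lemma is stated for a general $h$, because we shall also apply it to limits.

\begin{lemma}\label{nonzero}
Let $h$ be holomorphic and non-constant in $\Hp$, with $\Im h'\le0$, and let $r=y|h'|$. Let $\beta>0$ and $M>1/\beta$. Let $Y\ge0$ be $1$-Lipschitz, and let $\Cu$ be its graph over a component $J$ of $\{Y>0\}$. Assume that
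\[
r\le M\quad\text{and}\quad|e^{-\lambda h}|\lesssim y^{1/p}\quad\text{on }\Cu,
\]
and that some forward orbit of the field $1/h'$ lies in $\{y\ge Y(x),\ r\ge M\}$. Then the integrals $\int_\Cu k\,e^{-\lambda h}dh$, $k\in\mathcal R$, converge absolutely and are not all zero.
\end{lemma}

\begin{proof}
Fix $z_0=x_0+iy_0\in\Hp$ and let $l=2^jy_0$. Use \eqref{split} and the inequality $y^{1/p}/|z-t|\le|x-t|^{1/p-1}$. They show that the integral of $y^{1/p}|dh|$ over $\Cu\cap\{|z-\bar z_0|\le l\}$ is at most a constant times
\[
l^{1/p}\,r(x_0+il)\le l^{1/p}\,4^j\,r(z_0).
\]
Summing over $j$, we obtain
\begin{equation}\label{abs}
\int_\Cu|z-\bar z_0|^{-4}|e^{-\lambda h}|\,|dh|\lesssim y_0^{1/p-4}\,r(z_0),
\end{equation}
uniformly in $z_0$. This proves the absolute convergence.

Suppose that all the integrals vanish. Then the Cauchy transform
\[
F(w)=\int_\Cu\frac{(z-\bar z_0)^{-3}e^{-\lambda h(z)}h'(z)}{z-w}\,dz
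\]
vanishes for $\Im w<0$. If $J\ne\R$, the complement of $\overline\Cu$ is connected. Then $F$ has no jump across $\Cu$, which is absurd.

If $J=\R$, then $F=0$ below $\Cu$. By the jump formula, $F(w)=2\pi i(w-\bar z_0)^{-3}e^{-\lambda h(w)}h'(w)$ above $\Cu$. Let $z_0$ lie above $\Cu$, at hyperbolic distance at least $1$ from it. Then $|z-z_0|\gtrsim|z-\bar z_0|$ on $\Cu$. Evaluating at $w=z_0$ and using \eqref{abs}, we get $|e^{-\lambda h(z_0)}|\lesssim y_0^{1/p}$. The same bound holds within distance $1$ of $\Cu$, where $r$ is bounded.

So $|e^{-\lambda h}|\,y^{-1/p}$ is bounded on the given orbit. But its logarithmic derivative along the orbit is at least $(\beta-1/M)/p>0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{index}]
Choose $m$ with $1/b_*<m<1/\beta$. Since $\lambda\notin\Lambda^\pm$, Lemma \ref{theta} shows that the atoms have bounded masses and that $n_0(\lambda)<\infty$.

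Write $\lambda=i|\lambda|e^{i\theta}$. On $\Cu$, for almost every $s$,
\[
\frac{du}{ds}=|\lambda|\,r\,\big(\sin(\arg G-\theta)+O(\varepsilon)\big)+O(1).
\]
Choose $\varepsilon$ small, and then $M$ so large that the following hold:
\begin{itemize}
\item $M$ exceeds $1/\beta$ and the masses of all atoms, so that $Y>0$;
\item $c_\varepsilon M\ge m$ and $3/(c_\varepsilon M)\le|\Re\lambda|/2$;
\item on each end of $\Cu$, $du/ds$ has constant sign and $|du/ds|\ge1$.
\end{itemize}
The last requirement can be met by \eqref{curve}, because $Y(x)=o(|x|)$ and $\theta\notin\Theta^\pm$. Call an end of $\Cu$ a {\sl source} if $u\to+\infty$ there. The right end is a source exactly when $\theta<\min\Theta^+$, and the left end exactly when $\theta>\max\Theta^-$. Counting also the sources on $\R$, there are $n(\lambda)$ sources in all.

{\sl Step 1: the ends of $\Cu$.} Let $g\in H^p$. By \eqref{trace}, $|g|/\omega$ belongs to $L^p(ds)\cap L^\infty(ds)$. On an end that is not a source, integrate \eqref{res} outwards from a fixed point. On a source end, integrate it from infinity. In both cases $|f|/\omega$ is dominated by an exponentially decaying term plus a constant times the convolution of $|g|/\omega$ with $e^{-|s|}$. So $|f|/\omega\in L^p(ds)\cap L^\infty(ds)$ on that end. This holds for every solution in the first case. In the second it holds for the solution with $f/E\to0$, and $|f|/\omega$ is unbounded for all the others.

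Hence a solution in $H^p$ must satisfy $f/E\to0$ at every source. In Steps 2 to 4 we assume that $f$ satisfies these conditions, and we show that $f\in H^p$. By Proposition \ref{local}, $f$ is of class $H^p$ near every real point.

{\sl Step 2: below $\Cu$.} By \eqref{curve} and Lemma \ref{channel}, $r(x+iY(x)/T)<m$ for $|x|$ large. By \eqref{mass} and \eqref{split}, there is $\kappa>0$ such that Lemma \ref{box} applies, with uniform constants, to the intervals centred at such $x$ with $l=\kappa Y(x)$.

Cover a set $\{|x|\ge x_1\}$ by these intervals, with bounded overlap. Above each of them, up to $\Cu$, the quantity $|z+i|$ is comparable to a constant. The region between height $l$ and $\Cu$ is handled by \eqref{trans}, since it has bounded hyperbolic diameter and $r\le M$ there. Summing, we obtain
\begin{equation}\label{below}
\int_{|x|\ge x_1}\sup_{0<y\le Y(x)}|\tilde f(x+iy)|^p\,dx\lesssim\int_\Cu(|f|/\omega)^p\,ds+\|g\|^p<\infty .
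\end{equation}
By subharmonicity, and by \eqref{trans} near $\Cu$, we also have $|f|\lesssim\omega$ below $\Cu$ for $|x|$ large.

{\sl Step 3: above $\Cu$.} Let $z$ lie above $\Cu$ and let $z_{-t}$ be its backward orbit. While this orbit stays above $\Cu$, its hyperbolic speed is at most $1/(c_\varepsilon M)$. So $\omega(z_{-t})\le e^{t|\Re\lambda|/2}\omega(z)$. Moreover,
\[
f(z)=e^{\lambda t}f(z_{-t})-\int_0^te^{\lambda t'}g(z_{-t'})\,dt' .
\]
If the orbit reaches $\Cu$, Step 1 gives $|f(z)|\le C\omega(z)$, with $C$ independent of $z$.

Suppose that it never does. It leaves every compact set, because $h(z_{-t})=h(z)-t$. Also $\Im z_{-t}\le\Im z$, so $|\Re z_{-t}|\to\infty$. Since $r(z_{-t})\le r(z)$, Lemma \ref{channel} with $M'=r(z)$ shows that $z_{-t}$ stays at bounded hyperbolic distance from the point of $\Cu$ below it. By \eqref{trans}, $|f(z_{-t})|/\omega(z_{-t})$ is bounded in $t$. Letting $t\to\infty$, we again get $|f(z)|\le C\omega(z)$, with $C$ independent of $z$.

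{\sl Step 4: membership in $H^p$.} By \eqref{below}, the boundary values of $f$ belong to $L^p(dx/(1+x^2))$. Let $v$ be $\log|f|$ minus the Poisson integral of the boundary values of $\log^+|f|$. Then $v$ is subharmonic and $\limsup v\le0$ at every real point. By Steps 2 and 3,
\[
\int_0^\pi v^+(Re^{i\phi})\sin\phi\,d\phi=O(\log R).
\]
Since this is $o(R)$, the Phragm\'en-Lindel\"of principle \cite{Hei} gives $v\le0$. By Jensen's inequality, $f\in H^p$.

{\sl Step 5: counting.} Fix a base point on $\Cu$. Let $\ell_j(g)$ be the integral of $(g/E)\,dh$ from this point to the $j$-th source, taken along $\Cu$ and, for an atom, then vertically down. As in the proof of Theorem \ref{A}, it remains to show that $\sum c_j\ell_j=0$ and $\sum c_j=0$ force all the $c_j$ to vanish.

Test the relation on $(z+i)^{-3}(z-w)^{-1}$ with $\Im w<0$. The resulting Cauchy transform vanishes in the lower half-plane, and hence on both sides of each vertical segment. So $c_j=0$ for the atoms. If some coefficient is still non-zero, then both ends are sources and $\int_\Cu(g/E)\,dh=0$ for all $g\in H^p$. In that case $u$ is bounded below on $\Cu$, so $|e^{-\lambda h}|\lesssim1/\omega\le y^{1/p}$ there. This contradicts Lemma \ref{nonzero}.
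\end{proof}

We now turn to the closed right half-plane. For a parabolic semigroup, in the disc,
\[
\|T_t\|^p\le\frac{1+|\v_t(0)|}{1-|\v_t(0)|}=e^{o(t)} .
\]
So $\{\Re\lambda>0\}$ lies in the resolvent set, and there the resolvent is the Laplace transform of $(T_t)$.

\begin{proposition}\label{axis}
Let $\Re\lambda=0$. If $\lambda\in\Lambda^+\cup\Lambda^-$, then $\lambda\in\sigma_e(\Gamma)$. Otherwise $\lambda\notin\sigma(\Gamma)$.
\end{proposition}

\begin{proof}
By reflection, and because $\sigma_e(\Gamma)$ is closed and $0\in\Lambda^\pm$, it suffices to consider $\lambda=it$ with $t>0$. (Each $\Lambda^\pm$ contains a ray from $0$; those rays that are not on the imaginary axis are treated in Section 4.)

Suppose that $0\in\Theta^+\cup\Theta^-$ and that $R=(\lambda-\Gamma)^{-1}$ exists. For $\kappa>0$, the subspace $e^{i\kappa z}H^p$ is invariant under the semigroup, because $\Im\v_{t'}(z)\ge\Im z$. It is therefore invariant under the resolvent in the right half-plane, and by continuity under $R$.

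Take $z_n$ with $r(z_n)\to\infty$ and $\arg G(z_n)\to0$, and put $\kappa_n=t/|G(z_n)|$. Choose unit vectors $g_n$ with $|g_n(z_n)|\gtrsim\omega(z_n)$. Then $R(e^{i\kappa_nz}g_n)=e^{i\kappa_nz}F_n$, where $\|F_n\|\le\|R\|$ and
\[
(\lambda-i\kappa_nG)F_n-GF_n'=g_n .
\]
At $z_n$ the left-hand side is $o(\omega(z_n))$, a contradiction. So the whole ray $i(0,\infty)$ lies in the spectrum. Its points are non-isolated boundary points of the spectrum, and hence belong to $\sigma_e(\Gamma)$.

Now suppose that $0\notin\Theta^+\cup\Theta^-$. Then there is $\delta\in(0,1)$ such that $\arg G\ge\delta$ wherever $r$ is large. Otherwise we would have $r(z_n)\to\infty$ and $\arg G(z_n)\to0$ along some sequence. By Harnack's inequality, the same would hold after moving $z_n$ horizontally, away from the imaginary axis, by a slowly increasing multiple of $\Im z_n$. This would give $0\in\Theta^+\cup\Theta^-$. By Lemma \ref{theta}, the atoms have bounded masses.

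Take $\varepsilon=1$ and $M$ large, and consider the ray of direction $e^{i\delta/2}$ from a point of $\Cu$. By \eqref{wedge}, $r$ is large on this ray. Hence, along it,
\[
d\,\Re(\lambda h)\ge t\sin(\delta/2)\,|dh|,
\]
while the variations of $\log\omega$ and $\log|z+i|$ are small multiples of $|dh|$.

Let $f\in D(\Gamma)$ and $g=(\lambda-\Gamma)f$. Then $f/E\to0$ along the ray, and integrating \eqref{res} gives $|\tilde f(x+iY(x))|\lesssim\tilde g^*(x)$. Since $\Re\lambda=0$, Lemma \ref{box} needs no smallness of the mass. So the first inequality in \eqref{below} holds with $x_1=0$, and we get $\|f\|\lesssim\|g\|$. Thus $\lambda$ is not an approximate eigenvalue, and so it is not a boundary point of the spectrum. Being a limit of points of the resolvent set, it belongs to that set.
\end{proof}

\section{The essential spectrum of parabolic semigroups}

We now show that the hypotheses of Proposition \ref{index} are also necessary for $\lambda-\Gamma$ to be Fredholm. The main step is the following.

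\begin{proposition}\label{dich}
Suppose that $\beta>0$ and that $\lambda-\Gamma$ is Fredholm. Let $M>1/\beta$ and $\varepsilon=1$. Then $Y(x)>0$ for large $x$. Moreover, there are $\eta,C>0$ and a fixed sign such that, on $\Cu$,
\begin{equation}\label{mono}
\pm\big(u(s')-u(s)\big)\ge\eta(s'-s)-C\qquad\text{for all large }s<s' .
\end{equation}
\end{proposition}

\begin{proof}
Atoms of mass at least $M$ are sources. By Proposition \ref{local} and Corollary \ref{indep}, infinitely many of them would force the range to have infinite codimension. So $Y(x)>0$ for large $x$.

We claim that there are $L$ and $s_1$ such that
\begin{equation}\label{nomin}
\min_{[s-L,s+L]}u\le u(s)-1\qquad\text{for all }s\ge s_1 .
\end{equation}
Suppose not. Then there are $s_n\to\infty$ with $u\ge u(s_n)-1$ on $[s_n-n,s_n+n]$. Let $z_n=x_n+iy_n$ be the corresponding points of $\Cu$, so that $y_n/x_n\to0$. Rescale by $z=x_n+y_n\zeta$.

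Along a subsequence, the functions $h(z)-h(z_n)$ converge to a non-constant $h_\infty$ with $\Im h_\infty'\le0$. The rescaled functions $Y$ converge to a $1$-Lipschitz function $Y_\infty$ with $Y_\infty(0)=1$. Let $\Cu_\infty$ be the graph of $Y_\infty$ over the component of $\{Y_\infty>0\}$ containing $0$. Its parameter $s$, normalized to vanish at $i$, ranges over all of $\R$.

The hypotheses of Lemma \ref{nonzero} hold for $h_\infty$ and $\Cu_\infty$. Indeed, $r\le M$ passes to the limit. Since $\omega(z_n)/\omega(z)\to(\Im\zeta)^{1/p}$, we have $|e^{-\lambda h_\infty}|\le e\,(\Im\zeta)^{1/p}$ on $\Cu_\infty$. Finally, by the definition of $Y$ there are points $x_n'+2iy_n$ with $|x_n'-x_n|\le2y_n$ and $r\ge M$. Their forward orbits stay in $\{r\ge M\}\subset\{y\ge Y(x)\}$, and a limit of these orbits is the required one.

Fix $k\in\mathcal R$ and put $g_n(z)=((z+i)^2/y_n)^{1/p}\,k(\zeta)$. These functions are bounded in $H^p$ and tend to $0$ locally uniformly in $\Hp$. Along a subsequence, their classes in the finite-dimensional cokernel converge. Taking $n'$ much larger than $n$, we see that $g_n-g_{n'}$ is within $o(1)$ of the range. Hence there are $f_n\in D(\Gamma)$, bounded in $H^p$, such that
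\[
(\lambda-\Gamma)f_n=g_n+e_n,\qquad \sup_{|s-s_n|\le n}|e_n|/\omega\to0 .
\]
Fix $L$ and let $\chi(s)=(1-|s|/L)^+$. Integrating \eqref{res} by parts along $\Cu$, we find
\[
\int_\Cu\chi(s-s_n)\frac{g_n+e_n}E\,dh=\int_\Cu\chi'(s-s_n)\frac{f_n}E\,ds .
\]
By \eqref{trace} and H\"older's inequality, the right-hand side is at most $CL^{-1/p}e^{-u(s_n)}$ in modulus, with $C$ independent of $L$ and $n\ge L$. Multiply by $E(z_n)/\omega(z_n)$ and let $n\to\infty$. The rescaled arcs converge uniformly and their derivatives converge weakly, so
\[
\Big|\int_{\Cu_\infty}\chi\,k\,e^{-\lambda h_\infty}\,dh_\infty\Big|\le CL^{-1/p}.
\]
Letting $L\to\infty$, we get $\int_{\Cu_\infty}k\,e^{-\lambda h_\infty}dh_\infty=0$ for every $k\in\mathcal R$. This contradicts Lemma \ref{nonzero} and proves \eqref{nomin}.

It remains to deduce \eqref{mono}. Note that $u$ is Lipschitz in $s$, by \eqref{curve}. Starting from $s\ge s_1$, move to a minimum point of $u$ in $[s-L,s+L]$, and repeat as long as possible. Each step lowers $u$ by at least $1$, so each new point lies outside all the windows before the last one. The resulting chain is therefore monotone and advances by more than $L$ in two steps. At each of its points, $u$ is minimal over the interval covered so far.

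Suppose that some chain, starting at $s^0$, moves to the right. Then so does every chain starting at a point $s\ge s^0+4L$. Otherwise the latter would reach a point $s''\in[s^0,s^0+L]$ at which $u$ is minimal over $[s'',s]$. But the first chain has a point in $[s^0+3L,s^0+4L]$ where $u\le u(s'')-1$.

So all chains starting far enough out move in the same direction. Following a chain from one of the points $s,s'$ until it comes within $L$ of the other gives \eqref{mono}, with $\eta=1/L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $\beta>0$ and suppose that $\lambda-\Gamma$ is Fredholm. We show that $\beta\le b_*$ and that $\lambda\notin\Lambda^\pm$. By reflection, it is enough to consider the right end.

{\sl Asymptotic repelling values.} Suppose that \eqref{asym} holds with $b<\beta$ and $x_n\to+\infty$. Then $r(x_n+iy_n)$ is bounded, so $y_n/x_n\to0$. Choose $M$ with $1/\beta<M<1/b$, and take $\varepsilon=1$. In the coordinate $\zeta$, the function $r$ converges to $\Im\zeta/(b|\zeta|)$, and $h$ converges, up to additive constants, to $b^{-1}\log\zeta$.

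Fix a real $\xi\neq0$. By \eqref{curve} and the definition of $Y$, for large $n$ the rescaled height of $\Cu$ over $\xi$ is comparable to $|\xi|$, with constants independent of $\xi$. At this point of $\Cu$,
\[
u=C_n+\frac1p\Big(\frac\beta b-1\Big)\log\frac1{|\xi|}+O(1),
\]
where $C_n$ and the bound for the error do not depend on $\xi$. Take the three values $\xi=-1,\delta,1$, with $\delta>0$ small. Then $u$ first rises and afterwards falls by an arbitrarily large amount. This contradicts \eqref{mono}. Hence $\beta\le b_*$.

{\sl The sectors.} Take any $M>1/\beta$, with $\varepsilon=1$. Assume that the sign in \eqref{mono} is $+$; the other case is the same with the inequalities reversed. Since $|dh/ds|$ is bounded on $\Cu$, for every $\lambda'$ close to $\lambda$ the function $u_{\lambda'}=\Re(\lambda'h)-\log\omega$ satisfies
\begin{equation}\label{weak}
u_{\lambda'}(s')\ge u_{\lambda'}(s)-C\qquad\text{for all large }s<s' .
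\end{equation}
Let $\theta\in\Theta^+$. Choose $z_n=x_n+iy_n$ with $r_n=r(z_n)\to\infty$, $\arg z_n\to0$ and $\arg G(z_n)\to\theta$. Along a subsequence,
\[
h_n(\zeta)=\frac{h(x_n+y_n\zeta)-h(z_n)}{r_n}\to h_\infty(\zeta),\qquad \Im h_\infty'\le0,\quad h_\infty'(i)=e^{-i\theta}.
\]
Fix $R>1$ and $0<\delta<1/2$, and put $v_n(\xi)=\int_0^\delta|h_n'(\xi+it)|\,dt$. By \eqref{split},
\[
\int_{-R}^Rv_n\,d\xi\le C_R\,\delta\log(1/\delta).
\]
For large $n$ and $|\xi|\le R$, the point with coordinate $\zeta=\xi+i\delta$ lies above $\Cu$, because $r>M$ there. Consider the vertical segment joining it to $\Cu$. On this segment $\int|dh|\le r_nv_n(\xi)$ and $r\gtrsim M$. So $u_{\lambda'}$ varies along it by at most $Cr_nv_n(\xi)$.

Dividing \eqref{weak} by $r_n$, we obtain, for $0<\Delta<1$ and $|\xi|\le R-1$,
\[
\Re\lambda'\big(h_n(\xi+i\delta)-h_n(\xi+\Delta+i\delta)\big)\le C\big(v_n(\xi)+v_n(\xi+\Delta)\big)+o(1).
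\]
Integrate the positive part in $\xi$. Let $n\to\infty$, and then $\delta\to0$. By Fatou's lemma, the function
\[
D(\zeta)=h_\infty(\zeta)-h_\infty(\zeta+\Delta)
\]
satisfies $\Re(\lambda'D)\le0$ almost everywhere on $\R$.

Now $\Im D\ge0$, and $D\not\equiv0$ for small $\Delta$. So $\arg D\in[0,\pi]$ is a bounded harmonic function. Its boundary values lie in $\{\phi\in[0,\pi]:\Re(\lambda'e^{i\phi})\le0\}$, which is an interval because $\Re\lambda'\ne0$. Hence $\Re(\lambda'D)\le0$ in $\Hp$. Dividing by $\Delta$ and letting $\Delta\to0$, we get $\Re(\lambda'e^{-i\theta})\ge0$. This holds for all $\lambda'$ near $\lambda$, so $\Re(\lambda e^{-i\theta})>0$. Therefore $\lambda\notin\Lambda^+$.

{\sl Conclusion.} The set $\sigma_e(\Gamma)$ is closed. By what we have just proved and by Proposition \ref{axis}, it contains
\[
S=\Lambda^+\cup\Lambda^-\cup\{\Re\lambda\le-b_*/p\}.
\]
By Lemma \ref{theta}, only finitely many lines of $\mathcal L$ pass near a point of $\mathcal L\setminus S$. By Proposition \ref{index}, the index jumps across the line through that point. So $\mathcal L\subset\sigma_e(\Gamma)$. Outside $S\cup\mathcal L$, Propositions \ref{index} and \ref{axis}, together with the bound on $\|T_t\|$, give all the remaining assertions.
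\end{proof}

\section{Final Remarks}

\noindent{\bf 1.} Suppose that a parabolic semigroup has no repelling points and that $b_*=+\infty$. Then $n(\lambda)=1$ exactly when $\Theta^+$ and $\Theta^-$ lie on the same side of $\theta$. Theorem \ref{B} therefore gives:

\begin{proposition}
In this case, for every $p$,
\[
\sigma(\Gamma)=\{ite^{i\theta}:\ t\ge0,\ \min(\Theta^+\cup\Theta^-)\le\theta\le\max(\Theta^+\cup\Theta^-)\}.
\]
\end{proposition}

For example, on $\Hp$ the fields $G=1$, $G=i$, $G=\sqrt z$ and $G=-1/z$ give, respectively, the ray $i[0,\infty)$, the ray $(-\infty,0]$, the closed second quadrant and the closed left half-plane.

\medskip

\noindent{\bf 2.} A repelling point can remove eigenvalues and open a new component of the resolvent set. Let
\[
1/G(z)=1/z-i(z/i)^{-1/2}.
\]
There is one repelling point, with $b_1=1$. Moreover $\Theta^+=\{\pi/4\}$, $\Theta^-=\{3\pi/4\}$ and $b_*=+\infty$. The spectrum is a triangle with two unbounded wedges attached:
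\[
\sigma(\Gamma)=\{|\Im\lambda|\le-\Re\lambda\le1/p\}\cup\{1/p\le-\Re\lambda\le|\Im\lambda|\}.
\]
For $G(z)=\tan(\pi z)/\pi$, on the other hand, $\Theta^\pm=\{\pi/2\}$, and $b_*$ and all the $b_j$ equal $1$. In this case
\[
\sigma(\Gamma)=[-1/p,0]\cup\{\Re\lambda\le-1/p\}.
\]

\medskip

\noindent{\bf 3.} For elliptic and hyperbolic semigroups, the jump of the index across the line $\Re\lambda=-b/p$ is the number of repelling points with $b_j=b$. So the operator $\Gamma$ determines the multipliers of all the boundary regular fixed points, with their multiplicities. In particular, two such semigroups that induce similar semigroups of operators on some $H^p$ have the same list of multipliers at their repelling points.

\end{document}
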